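# Overflow in generalized Jackson networks: sharp asymptotics and the complexity of splitting and importance sampling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $p_n$ be the probability that the population of a stable generalized Jackson network reaches $n$ before the network empties. We allow any number of stations, arbitrary Markov routing, and light-tailed interarrival and service times, so there is in general no product form. We prove that $p_n\asymp n^{\kappa-1}e^{-\gamma n}$ with explicit $\gamma$ and $\kappa$, and that the stationary tail has the same order. We construct an importance sampling estimator with bounded relative error and expected running time $O(n)$. We also show that the complexity of splitting is exactly $\Theta(n^2)$. Neither complexity exponent depends on the number of stations or of bottlenecks.

## 1. Introduction

Estimating the probability of total population overflow has been a benchmark problem in rare-event simulation since Parekh and Walrand [15]. Their change of measure can fail even for two exponential queues in tandem [12]. The best previous results known to me are as follows, for a network with $d$ stations and $\beta$ bottlenecks.

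**Jackson networks.**

- Subsolution methods give subexponential cost, for importance sampling [10, 11] and for splitting [9].
- Blanchet, Leder and Shi [4] give the bound $O(n^{2\beta+1})$ for splitting. They compare it with the bound $O(n^{2(d-\beta)+1})$ of [3] for importance sampling in tandem networks. They note that their analysis is not sharp. Their wider aims are to compare the two methods and to understand particle algorithms beyond Jackson networks.
- Blanchet [2] achieves cost $O(n)$, using time reversal and the product-form stationary law.

**Generalized Jackson networks.**

- For tandem queues, the logarithmic decay rate is known [6], and there are logarithmically efficient estimators under further assumptions [7].
- Miyazawa [14] finds stationary decay rates for two stations and gives bounds for $d\ge3$.
- Puhalskii [16] proves a large deviation principle whose rate function is given by a variational problem. He analyses that problem for two and three stations and makes conjectures for general $d$ [17].

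For general routing I know of no previous explicit decay rate for the total population, and of no estimator with bounded relative error. This paper gives both, together with the polynomial prefactor. The matching quadratic bounds for splitting are new even for Jackson networks.

We treat the total population only, whereas [2, 4] also treat subsets of stations in the product-form case. Our constants depend on the network and are not claimed to be polynomial in $d$.

**Borrowed ideas.** The exponential test functions with clock corrections are a variant of those in [5, 14]. Tilts built from routing probabilities appear in [13, 17]. Mixtures of tilts and Lyapunov variance bounds come from [10, 3]. The local-variance argument for particle methods comes from [1, 18]. The main new ingredients are a maximum principle for the tilts (Lemma 5), a finite descent that handles all boundaries at once (Lemma 7), and their use to obtain estimates that are sharp up to constants.

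## 2. Model and results

### The network

There are $d$ single-server FIFO stations, and at least one of them has a renewal stream of external arrivals. Service times at each station are i.i.d. After service at $i$, a customer moves to $j$ with probability $p_{ij}$ and leaves with probability $p_{i0}=1-\sum_{j=1}^d p_{ij}$. All primitives are independent. Write $P=(p_{ij})_{i,j=1}^d$, and let $\lambda_i$ and $\mu_i$ be the arrival and service rates.

Each arrival stream and each server is a *clock* $\alpha$. It has a lifetime $T_\alpha>0$ and a jump $J_\alpha$, the random change in the queue vector when it rings. The service clock of station $i$ is also called $i$, and it runs only when $q_i>0$.

A state is $x=(q,a)$, where $q\in\mathbb Z_+^d$ and $a_\alpha$ is the age of clock $\alpha$. Idle clocks have age $0$. One *step* from $x$ to $x'=(q',a')$ is as follows.

1. Draw independent residual times $R_\alpha\sim(T_\alpha-a_\alpha\mid T_\alpha>a_\alpha)$ for the running clocks, and put $\Delta=\min R_\alpha$.
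2. The $N\ge1$ clocks that attain the minimum ring, add their jumps to $q$, and reset to age $0$.
3. The other running clocks age by $\Delta$.

This defines a Markov chain $X_k$ with queue component $Q_k$. The population $|q|=\sum_i q_i$ changes by at most $d$ in one step. Put
$$\tau_0=\inf\{k\ge 0:Q_k=0\},\qquad \tau=\tau_0\wedge\inf\{k\ge0:|Q_k|\ge n\},\qquad h(x)=\mathbb P_x(|Q_\tau|\ge n).$$
Fix an initial state $x^0$ with queue vector $q^0\neq0$, and let $p_n=h(x^0)$.

We make four assumptions.

**(A1)** For each lifetime $T$ there is $\bar s\in(0,\infty]$ such that $\sup_a\mathbb E[e^{s(T-a)}\mid T>a]<\infty$ for $s<\bar s$, and $\mathbb Ee^{sT}\to\infty$ as $s\uparrow\bar s$.

**(A2)** $P$ has spectral radius less than $1$, and the throughputs $\omega=\lambda(I-P)^{-1}$ satisfy $\omega_i<\mu_i$.

**(A3)** Interarrival times are unbounded, and no service time is constant.

**(A4)** Overflow is possible: $p_n>0$ for all $n$, and the number $\gamma$ defined below is finite.

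Condition (A1) is also used in [14]. It holds for phase-type, gamma and bounded laws. Condition (A4) holds, for example, if all service times are unbounded. It also holds if the initial ages are zero and some interarrival time can be arbitrarily short.

### The exponents

Define $\psi_\alpha:\mathbb R\to\mathbb R$ by
$$\mathbb Ee^{-\psi_\alpha(y)T_\alpha}=e^{-y}.$$
This is the inverse of the concave function $s\mapsto-\log\mathbb Ee^{-sT_\alpha}$. So it is smooth, strictly increasing and convex, with $\psi_\alpha(0)=0$ and $\psi_\alpha'(0)=1/\mathbb ET_\alpha$. It is strictly convex unless $T_\alpha$ is constant. For $\theta\in\mathbb R^d$ put
$$y_\alpha(\theta)=\log\mathbb Ee^{\theta\cdot J_\alpha},\qquad H(\theta,\varepsilon)=\sum_\alpha\psi_\alpha(y_\alpha(\theta)+\varepsilon),\qquad H(\theta)=H(\theta,0).$$

Let $B$ be a nonempty set of stations. Let $f^B_j$ be the probability that a customer now at $j$ visits $B$, so $f^B=1$ on $B$. Put $r^B=Pf^B$ and
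$$\theta^B_j(t)=\log\bigl(1+(e^t-1)f^B_j\bigr).$$
Write $\psi^{\rm arr}_j$ for the function of the arrival clock at $j$, or zero if there is none. Then
$$H_B(t):=H(\theta^B(t))=\sum_j\psi^{\rm arr}_j(\theta^B_j(t))+\sum_{i\in B}\psi_i\Bigl(\log\bigl(r_i^B+(1-r_i^B)e^{-t}\bigr)\Bigr).$$
This function is convex and $H_B(0)=0$. Since $\lambda f^B=\omega(I-P)f^B$,
$$H_B'(0)=\sum_{i\in B}(1-r_i^B)(\omega_i-\mu_i)<0.$$
Hence $H_B$ has at most one positive zero $\gamma_B$, and its derivative there is positive. Put $\gamma_B=\infty$ if there is no such zero. Define
$$\gamma=\min_{B\ne\emptyset}\gamma_B,\qquad K^*=\{\theta^B(\gamma):\gamma_B=\gamma\},\qquad K=K^*\cup\{0\}.$$

Order vectors coordinatewise, and write $\theta<\theta'$ if $\theta\le\theta'$ and $\theta\neq\theta'$. Let **$\kappa$ be the largest number of elements in a chain in $K^*$**.

Every $\theta\in K^*$ equals $\theta^B(\gamma)$ for $B=\{i:\theta_i=\gamma\}$, so $1\le\kappa\le d$. Let $\ell(\theta)\le\kappa-1$ be the largest number of elements in a chain in $K^*$ lying strictly above $\theta$.

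### Results

Throughout, $c$ and $C$ denote positive constants that do not depend on $n$ or on the current state. We write $\asymp$ for equality up to such constants, and we take $n$ large.

**Theorem 1 (sharp asymptotics).** Under (A1)–(A4),
$$p_n\asymp n^{\kappa-1}e^{-\gamma n}.$$
For any invariant probability $\pi$ of the chain, the time-stationary tail $\mathbb E_\pi[\Delta;|Q_0|\ge n]/\mathbb E_\pi\Delta$ has the same order.

For complexity we count real arithmetic operations as unit cost, as in [2, 4]. We do the same for drawing a residual time, possibly exponentially tilted, and for evaluating its Laplace transform.

**Theorem 2 (importance sampling).** There is an unbiased importance sampling estimator $\hat p$ of $p_n$ with $\mathbb E\hat p^2\le Cp_n^2$ and expected cost at most $Cn$.

No estimator that simulates a path to overflow can have smaller order of cost, since such a path has at least $(n-|q^0|)/d$ steps.

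A *splitting scheme* starts with one particle of weight $1$ at $x^0$. It performs operations of two kinds, chosen in any way from the past.

- A *move* advances one particle with $0<|q|<n$ by a fresh step of the true chain and keeps its weight.
- A *resampling* replaces the population by another finite population with nonnegative weights, preserving the weighted empirical measure in conditional expectation.

The scheme must stop almost surely, with every particle in $\{q=0\}\cup\{|q|\ge n\}$ and with expected total weight $1$. Its output $\hat p$ is the weight in $\{|q|\ge n\}$. This covers the algorithm of [4], fixed-effort splitting, Russian roulette and weighted ensembles, with any importance function.

Our scheme uses the explicit function
$$W(q)=e^{\gamma|q|}+n^{\kappa-1}e^{\gamma|q|/2}+\sum_{\theta\in K^*}n^{\ell(\theta)}e^{\theta\cdot q}.$$
After a move from $x$ to $x'$, replace the particle by $W(q')/W(q)$ copies, rounding this number up or down at random so as to preserve its mean. Give each copy weight $W(q^0)/W(q')$.

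**Theorem 3 (splitting).**

(a) This scheme is unbiased, makes at most $Cn$ moves in expectation, and has $\operatorname{Var}\hat p\le Cnp_n^2$.

(b) Every splitting scheme satisfies $\operatorname{Var}(\hat p)\cdot\mathbb E[\text{number of moves}]\ge cn^2p_n^2$.

Thus relative root-mean-square error $\epsilon$ costs $O(n/\epsilon^2)$ by importance sampling and $\Theta(n^2/\epsilon^2)$ by the best splitting scheme. If $\kappa=1$, one may replace $W$ by $e^{\gamma|q|}$.

**Proposition 4.** Deciding whether $\gamma<\log49$ is NP-hard, even for exponential services and gamma interarrival times with rational parameters.

So, unless P = NP, the minimum over subsets cannot be replaced by a polynomial-time computation.

### Two examples

*Jackson networks.* Here
$$H_B(t)=(e^t-1)\sum_{i\in B}(1-r^B_i)(\omega_i-\mu_ie^{-t}).$$
Therefore $e^{-\gamma}=\max_i\omega_i/\mu_i$, and $K^*$ consists of the vectors $\theta^B(\gamma)$ with $B$ a nonempty set of bottlenecks. Every such $B$ contains a station with $r_i^B<1$, and deleting that station strictly lowers $\theta^B$. Hence $\kappa=\beta$, and we recover the asymptotics in [2].

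*A collective bottleneck.* Station 1 has exponential service of rate $6$ and gamma interarrival times of shape $1/2$ and mean $1$. It routes with equal probabilities to stations 2 and 3. Each of these has exponential service of rate $3/2$, after which customers leave. With $z=e^{\gamma_B}$, the equations are:

| $B$ | equation | $z$ |
|---|---|---|
| $\{1\}$ | $z(z+1)=12$ | $3$ |
| $\{2\}$, $\{3\}$ | $z(z+3)=12$ | $2.27\ldots$ |
| $\{1,2\}$, $\{1,3\}$ | $z(z+1)=9$ | $2.54\ldots$ |
| $\{2,3\}$, $\{1,2,3\}$ | $z(z+1)=6$ | $2$ |

The last two sets give the same vector, so $p_n\asymp2^{-n}$. Unlike in a Jackson network, no single station gives the correct rate.

## 3. A maximum principle for tilts

Put
$$\delta_i(\theta)=-y_i(\theta)=\theta_i-\log\Bigl(p_{i0}+\sum_jp_{ij}e^{\theta_j}\Bigr),$$
$$\Theta=\{\theta:\ \theta\le\gamma\mathbf 1,\ \delta_i(\theta)\ge0\text{ for all }i\}.$$
Let $\theta^{\downarrow i}$ be $\theta$ with its $i$th coordinate lowered by $\delta_i(\theta)$.

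**Lemma 5.** The set $\Theta$ is a compact subset of $[0,\gamma]^d$ and is closed under each map $\theta\mapsto\theta^{\downarrow i}$. On $\Theta$ we have $H\le0$, with equality exactly on $K$.

*Proof.* With $v_j=e^{\theta_j}-1$, the conditions $\delta_i\ge0$ say that $v\ge Pv$. Hence $v\ge P^kv\to0$, which gives $\theta\geq 0$ and compactness. Replacing $v_i$ by $(Pv)_i$ does not increase $Pv$, so it preserves $v\ge Pv$. Clearly $K\subset\Theta$ and $H=0$ on $K$.

Let $\theta$ maximize $H$ on $\Theta$, and put $B=\{i:\delta_i(\theta)>0\}$. Suppose that $\theta_i<\gamma$ for some $i\in B$. Define a curve $\eta(s)$ by
$$\eta_i(s)=\theta_i+s,\qquad \eta_j(s)=\theta_j\ \ (j\in B\setminus\{i\}),\qquad \delta_j(\eta(s))=0\ \ (j\notin B).$$
The last equations have a unique solution. Namely, $e^{\eta_j(s)}$ is the mean of $e^{\eta_Y(s)}$, where $Y$ is the first station of $B$ on a route from $j$, and a route that misses $B$ contributes $1$. So $\eta(0)=\theta$, and $\eta(s)\in\Theta$ for small $|s|$.

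For each clock $\alpha\ne i$, we have $e^{y_\alpha(\eta(s))}=A_\alpha+A'_\alpha e^s$ with nonnegative coefficients. For the service clock $i$, we have $e^{y_i(\eta(s))}=A_ie^{-s}+A_i'$. Here $A_i>0$, because a customer leaving $i$ may never return.

Thus every term of $H(\eta(s))$ is convex in $s$. The term of clock $i$ is strictly convex, since $\psi_i$ is strictly convex and increasing and its argument is convex and strictly monotone. This contradicts maximality at $s=0$.

Therefore $\theta=\gamma$ on $B$, so $\theta=\theta^B(\gamma)$, or $\theta=0$ if $B$ is empty. Finally, $H_B(\gamma)\le0$, with equality exactly when $\gamma_B=\gamma$. ∎

## 4. Test functions and the descent lemma

Write $e_\theta(q)=e^{\theta\cdot q}$. For $\theta\in\mathbb R^d$ and $\varepsilon\in\mathbb R$, set
$$s_\alpha=\psi_\alpha(y_\alpha(\theta)+\varepsilon),\qquad \varphi_\alpha(a)=\mathbb E[e^{-s_\alpha(T_\alpha-a)}\mid T_\alpha>a],$$
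$$F_{\theta,\varepsilon}(x)=e_\theta(q)\prod_\alpha\varphi_\alpha(a_\alpha).$$
By (A1) for the upper bound and Jensen's inequality for the lower bound,
$$F_{\theta,\varepsilon}(x)\asymp F_{\theta,\varepsilon}(x')\asymp e_\theta(q), \tag{1}$$
uniformly over all steps and over bounded sets of $(\theta,\varepsilon)$. Put
$$g(q)=\sum_{\alpha\text{ running}}s_\alpha=H(\theta,\varepsilon)-\sum_{i:q_i=0}\psi_i(\varepsilon-\delta_i(\theta)). \tag{2}$$
A step is recorded by $\Delta$, the set of ringing clocks, and their jumps. For $F=F_{\theta,\varepsilon}$, define the following function of the step:
$$\widehat F=F(x')\,e^{\varepsilon N-g(q)\Delta}.$$

**Lemma 6.** Tilt the law of each residual time by $e^{-s_\alpha R_\alpha}$ and the law of each jump by $e^{\theta\cdot J_\alpha}$. The resulting step has density $\widehat F/F(x)$ with respect to the true step. In particular, $\mathbb E_x\widehat F=F(x)$.

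*Proof.* The tilted residual times have density $\prod_{\rm running}e^{-s_\alpha R_\alpha}/\varphi_\alpha(a_\alpha)$. Given $\Delta$ and the set of ringing clocks, the excesses $R_\alpha-\Delta$ of the other running clocks are independent residual times at ages $a_\alpha+\Delta$. So the conditional mean of this density is
$$e^{-g(q)\Delta}\prod_{\text{running, not ringing}}\varphi_\alpha(a_\alpha+\Delta)\Big/\prod_{\text{running}}\varphi_\alpha(a_\alpha).$$
Each ringing clock contributes the further factor $e^{\theta\cdot J_\alpha-y_\alpha(\theta)}=e^{\theta\cdot J_\alpha}e^\varepsilon\varphi_\alpha(0)$. Idle clocks have age $0$ both before and after the step. Multiplying these factors gives $\widehat F/F(x)$. ∎

A *mixture* is a finite sum $\Phi(x)=\sum_mb_m(q)F_m(x)$, where $b_m\ge0$ and each $F_m$ is some $F_{\theta,\varepsilon}$. Positive constants are mixtures, since $F_{0,0}=1$. Define
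$$\widehat\Phi=\sum_mb_m(q)\widehat F_m,\qquad D\Phi=\Phi(x')-\widehat\Phi.$$
If $\mathcal P$ is the transition operator of the chain, then $\mathbb E_xD\Phi=\mathcal P\Phi(x)-\Phi(x)$. Our bounds on $D\Phi$ will hold for every step, and not only in expectation. Their right sides are evaluated at the initial state of the step.

Suppose that $0<\varepsilon\le1$ and $H(\theta,\varepsilon)\le0$. By (2), $g(q)\le0$ unless some station with $\delta_i(\theta)>\varepsilon$ is empty. Also
$$1-e^{\varepsilon N-g\Delta}\le-\varepsilon+e^\varepsilon(1-e^{-\max(g,0)\Delta}).$$
Together with (1), this gives
$$DF_{\theta,\varepsilon}\le-c\varepsilon e_\theta+C(\Delta\wedge1)\,e_\theta\sum_{i:\delta_i(\theta)>\varepsilon}1_{\{q_i=0\}}, \tag{3}$$
uniformly for $\theta\in\Theta$. We will combine this with the observation that
$$e_\theta1_{\{q_i=0\}}\le e_{\theta^{\downarrow i}}. \tag{4}$$

So the boundary error of one tilt can be paid for by a lower tilt. The next lemma shows that finitely many such payments suffice.

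**Lemma 7 (descent).** For each $w\in\Theta\setminus K$ there is a mixture $\Phi_w\asymp e_w$, with constant coefficients, such that
$$D\Phi_w\le-e_w+C\sum_{\theta\in K,\ \theta\le w}e_\theta .$$

*Proof.* Constants here may depend on $w$. Let $\Theta_w=\{\eta\in\Theta:\eta\le w\}$ and $K_w=K\cap\Theta_w$, and put
$$O=\{\eta\in\Theta_w:\ \eta\le(\theta+w)/2\text{ for some }\theta\in K_w\}.$$
The set $O$ contains a relative neighbourhood of each $\theta\in K_w$. Indeed, the required inequality is automatic in coordinates where $\theta_j=w_j$, and it holds near $\theta$ in the other coordinates. By Lemma 5 and compactness, there is $\varepsilon\in(0,1]$ with $H(\eta,\varepsilon)\le0$ for all $\eta\in\Theta_w\setminus O$. Also $w\notin O$, because $w\notin K$.

Define finite subsets of $\Theta_w\setminus O$ by
$$\mathcal N_0=\{w\},\qquad \mathcal N_{k+1}=\{\eta^{\downarrow i}:\eta\in\mathcal N_k,\ \delta_i(\eta)>\varepsilon\}\setminus O.$$
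Each generation lowers the sum of the coordinates by more than $\varepsilon$. Hence $\mathcal N_k$ is empty for $k>d\gamma/\varepsilon$.

Put $\Phi^{(k)}=\sum_{\eta\in\mathcal N_k}F_{\eta,\varepsilon}$ and $E_k=\sum_{\eta\in\mathcal N_k}e_\eta$. By (3), (4) and the definition of $O$,
$$D\Phi^{(k)}\le-c_1E_k+C_1E_{k+1}+C_1\sum_{\theta\in K_w}\sqrt{e_\theta e_w}.$$
For $\Phi=\sum_k(C_1/c_1)^k\Phi^{(k)}$, the first two terms telescope. Thus
$$D\Phi\le-c_1e_w+C\sum_{\theta\in K_w}\sqrt{e_\theta e_w}\le-\frac{c_1}2e_w+C'\sum_{\theta\in K_w}e_\theta .$$
Take $\Phi_w=2\Phi/c_1$. All its exponents are at most $w$, and $w$ is one of them, so $\Phi_w\asymp e_w$. ∎

**Lemma 8.** For $0<\zeta<\gamma$,
$$\mathbb E_x\sum_{k<\tau_0}e^{\zeta|Q_k|}\le C_\zeta e^{\zeta|q|}.$$
In particular, $\mathbb E_x\tau_0\le Ce^{\gamma|q|/4}$.

*Proof.* The only point of $K$ below $\zeta\mathbf 1\in\Theta$ is $0$. So for some $L$, Lemma 7 gives
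$$\mathcal P\Phi_{\zeta\mathbf 1}-\Phi_{\zeta\mathbf 1}\le-\tfrac12e^{\zeta|q|}+C1_{\{|q|\le L\}}.$$
It remains to bound the expected number of visits to $\{|q|\le L\}$ before $\tau_0$.

By (A1), choose $R$ so that every residual time is at most $R$ with probability at least $1/2$. Put $m=(d+1)(L+d)$. From a state with $|q|\le L$, consider the event that both of the following hold.

- At each station, the next $m$ services, including any service in progress, take at most $R$ each and route the customer along a shortest path to the exit.
- In each stream, the interarrival time following the next arrival exceeds $mR$.

By (A3), this event has probability at least some $b>0$, uniformly in the state. On it, at most $L+d$ customers appear by time $mR$, and each needs at most $d$ services. So the network empties within $m$ steps. The expected number of visits is therefore at most $m/b$. ∎

## 5. A Lyapunov function of the right order

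In this section all states have $|q|<n+d$, and all steps start from states with $0<|q|<n$. Write
$$Gf(x)=\mathbb E_x\sum_{k<\tau}f(X_k).$$

**Proposition 9.** There are a mixture $\Psi$ with a number of terms independent of $n$, functions $\Psi^+$ and $\chi\ge0$, and a constant $c_*>0$ such that:

(a) $\Psi\le\Psi^+\le2\Psi\le CW$ and $\Psi(x')\asymp\Psi(x)$. Moreover $\Psi\ge ce^{\gamma n}$ when $|q|\ge n$.

(b) $\Psi(x')\le(1+\chi(x))\widehat\Psi$ for every step.

(c) $(1+\chi)\mathcal P\Psi^+\le(1-c_*/n)\Psi^+$.

In addition, $GW(x^0)\le Cn^\kappa$.

*Proof.* **Step 1: the critical tilts.** Let $\theta\in K^*$, $B=\{i:\theta_i=\gamma\}$ and $\theta^-=\theta^B(\gamma-1/n)$.

Since $H_B'(\gamma)>0$, we have $H(\theta^-,c_0/n)\le0$ for a small constant $c_0>0$. Also $0\le\theta-\theta^-\le\mathbf 1/n$, so $e_{\theta^-}\asymp e_\theta$ on our states. Finally, $\delta_i(\theta^-)>0$ exactly when $\delta_i(\theta)>0$. Hence (3) and (4) give
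$$DF_{\theta^-,c_0/n}\le-\frac cne_\theta+C\sum_{i:\delta_i(\theta)>0}e_{\theta^{\downarrow i}}.$$
For each term of this sum with $\theta^{\downarrow i}\notin K$, add $C\Phi_{\theta^{\downarrow i}}$ to $F_{\theta^-,c_0/n}$. We obtain a mixture $U_\theta\asymp e_\theta$ with
$$DU_\theta\le-\frac cne_\theta+C\sum_{\theta'\in K,\ \theta'<\theta}e_{\theta'}.$$

Put $U=\sum_{\theta\in K^*}(Mn)^{\ell(\theta)}U_\theta$. If $\theta'<\theta$ are in $K^*$, then $\ell(\theta')\ge\ell(\theta)+1$. So for a large constant $M$, the negative terms absorb all the positive terms except those with $\theta'=0$. Thus
$$U\asymp\sum_{\theta\in K^*}n^{\ell(\theta)}e_\theta,\qquad DU\le-\frac cnU+Cn^{\kappa-1}. \tag{5}$$

Summing (5) along the chain and using Lemma 8 gives $GU(x^0)\le Cn^\kappa$. This implies $Ge_{\gamma\mathbf 1}(x^0)\le Cn^\kappa$, directly if $\gamma\mathbf 1\in K$ and by Lemma 7 otherwise. Lemma 8 bounds the middle term of $W$. Hence $GW(x^0)\le Cn^\kappa$.

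**Step 2: a layer near level $n$.** The function $U$ need not be of order $e^{\gamma n}$ at every overflow state, so we add a correction. If $\gamma\mathbf 1\in K$, none is needed: put $V=S=0$ and go to Step 4. Otherwise put
$$b(q)=e^{-\zeta(n-|q|)},\qquad V=b\,\Phi_{\gamma\mathbf 1},$$
for a small constant $\zeta>0$. We have
$$DV=b(q)D\Phi_{\gamma\mathbf 1}+(b(q')-b(q))\Phi_{\gamma\mathbf 1}(x'),$$
and $b(q')-b(q)\le(e^{\zeta d}-1)b(q)$. For small $\zeta$, Lemma 7 therefore gives
$$DV\le-\tfrac12be_{\gamma\mathbf 1}+C+C\sum_{\theta\in K^*}be_\theta .$$

For $\theta$ and $B$ as in Step 1, put $\theta^+=\theta^B(\gamma+\zeta)$. Take $\zeta$ so small that $\theta_j+\zeta\le\gamma$ whenever $\theta\in K^*$ and $\theta_j<\gamma$. Then
$$\theta+\zeta\mathbf 1\le\tfrac12\bigl(\theta^++(\gamma+\zeta)\mathbf 1\bigr),$$
with equality on $B$. This says that $be_\theta\le(e^{-\zeta n}e_{\theta^+})^{1/2}(be_{\gamma\mathbf 1})^{1/2}$. By the arithmetic–geometric mean inequality,
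$$DV\le-cV+C+CS,\qquad\text{where } S=e^{-\zeta n}\sum_{\theta\in K^*}e_{\theta^+}. \tag{6}$$

**Step 3: the cost of the layer.** Since $H(\theta^+)>0$, we can choose $\varepsilon>0$ with $H(\theta^+,-\varepsilon)\ge0$. For $F=F_{\theta^+,-\varepsilon}$, formula (2) gives $g\ge0$. Hence $\widehat F\le e^{-\varepsilon}F(x')$, and so $\mathcal PF\ge e^\varepsilon F$. It follows that
$$(e^\varepsilon-1)GF(x)\le\mathbb E_xF(X_\tau).$$
Also $\theta^+\le\theta+\zeta\mathbf 1$, so $S\le CU$. By (5) and Lemma 8,
$$GS(x)\le C\,\mathbb E_xU(X_\tau)\le CU(x)+Cn^{\kappa-1}e^{\gamma|q|/4}. \tag{7}$$

**Step 4: assembly.** For constants $M_1,M_2\ge1$, put
$$\Psi=V+M_1U+n^{\kappa-1}\bigl(\Phi_{\gamma\mathbf 1/2}+M_2\bigr).$$
By (1), $A^{-1}\le\Psi(x')/\Psi(x)\le A$ for some constant $A$. For $n\ge M_2$, (5), (6) and Lemma 7 give
$$D\Psi\le-\frac cn\Psi+u,\qquad\text{where } u=C(S+M_1n^{\kappa-1}).$$
By (7) and Lemma 8,
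$$Gu\le CU+CM_1n^{\kappa-1}e^{\gamma|q|/4}.$$
The constants $A$, $c$, $C$ in these bounds do not depend on $M_1$ or $M_2$. Choose first $M_1$ and then $M_2$ so large that $Gu\le\Psi/(4A+1)$. Define
$$\Psi^+=\Psi+(4A+1)Gu,\qquad\chi=2Au/\Psi.$$
Part (a) now follows from the construction.

For (b), note that $u\le Gu\le\Psi/(2A)$. Hence $\widehat\Psi\ge\Psi(x')-u(x)\ge\Psi(x)/(2A)$, and so
$$\Psi(x')\le\widehat\Psi+u(x)\le(1+\chi(x))\widehat\Psi.$$

For (c), use $\mathcal PGu=Gu-u$ to get
$$\mathcal P\Psi^+\le\Psi^+-\frac cn\Psi-4Au.$$
In particular $\chi\mathcal P\Psi^+\le2\chi\Psi=4Au$. Adding these two inequalities and using $\Psi\ge\Psi^+/2$ proves (c). ∎

By (c), $\Psi^+(X_{k\wedge\tau})$ is a supermartingale. Part (a) then gives
$$h(x)\le Ce^{-\gamma n}W(q). \tag{8}$$
In particular, $p_n\le Cn^{\kappa-1}e^{-\gamma n}$.

## 6. Proof of Theorem 1

For the lower bound we show that each further element of a chain in $K^*$ contributes a factor $n$.

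For $\theta\in K$, write $F_\theta=F_{\theta,0}$ and
$$\partial\theta=\{q:\ q_i=0\text{ for some }i\text{ with }\delta_i(\theta)>0\}.$$
By (2), $g\asymp1_{\partial\theta}$. Hence
$$DF_\theta\asymp(\Delta\wedge1)\,e_\theta1_{\partial\theta}\ge0. \tag{9}$$
Let $\Delta_k$ be the duration of the step from $X_k$. For an initial state $x$ and an integer $t\ge1$, define
$$m_t(\theta)=\mathbb E_xF_\theta(X_{t\wedge\tau_0}),\qquad Z_t(\eta)=\mathbb E_x\sum_{k<t\wedge\tau_0}e_\eta(Q_k),$$
$$Y_t(\theta)=\mathbb E_x\sum_{k<t\wedge\tau_0}(\Delta_k\wedge1)\,e_\theta(Q_k)1_{\partial\theta}(Q_k).$$
By (9), $m_t(\theta)$ is nondecreasing in $t$, and
$$m_t(\theta)-F_\theta(x)\asymp Y_t(\theta),\qquad Z_t(\theta)\le Ct\,m_t(\theta). \tag{10}$$

**Step 1: comparing two critical tilts.** We claim that for $\theta<\theta'$ in $K$, uniformly in $x$ and $t$,
$$Z_t(\theta)\le Cm_t(\theta')+C\sqrt{t\,Y_t(\theta)\,m_t(\theta')}. \tag{11}$$

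Define $\eta\in\Theta$ by $e^{\eta_j}=(1-s)e^{\theta_j}+se^{\theta'_j}$. For small $s>0$ we have $\eta\notin K$ and $\theta\le\eta\le(\theta+\theta')/2$. Moreover, $\delta_i(\eta)>0$ only if $\delta_i(\theta)>0$ or $\delta_i(\theta')>0$.

By Lemma 5, $H(\eta)<0$, so (3) applies to $\eta$ with a small $\varepsilon$. Summing it along the chain gives
$$Z_t(\theta)\le Z_t(\eta)\le Ce_\eta(q)+C\,\mathbb E_x\sum_{k<t\wedge\tau_0}(\Delta_k\wedge1)\,e_\eta(Q_k)\,(1_{\partial\theta'}+1_{\partial\theta})(Q_k).$$
Since $\eta\le\theta'$, (10) bounds the initial term and the $\partial\theta'$ term by $Cm_t(\theta')$. Since $e_\eta\le\sqrt{e_\theta e_{\theta'}}$, Cauchy–Schwarz bounds the $\partial\theta$ term by $C\sqrt{Y_t(\theta)Z_t(\theta')}$. Using (10) again proves (11).

**Step 2: a starting level.** Let $C_0$ bound all the $F_\theta$, $\theta\in K$, on empty states. If $|q|>dt_0$, then $Z_{t_0}(0)=t_0$. Since $Y_t(0)=0$, (11) with $\theta=0$ then gives $m_{t_0}(\theta')\ge t_0/C$ for every $\theta'\in K^*$.

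Fix $t_0$ so large that this bound is at least $2C_0$, and fix an integer $L>\max(dt_0,|q^0|)$. In Steps 3 and 4 we assume $L\le|q|<L+d$, and all bounds are uniform over such states. For $\theta\in K^*$ and $k\ge t_0$,
$$\mathbb E_x[F_\theta(X_k);\,k<\tau_0]\ge m_k(\theta)-C_0\ge m_k(\theta)/2. \tag{12}$$

**Step 3: polynomial growth.** Let $j(\theta)$ be the largest size of a chain in $K^*$ with top element $\theta$. By (4) and Lemma 7,
$$Y_t(\theta)\le\sum_{i:\delta_i(\theta)>0}Z_t(\theta^{\downarrow i})\le C+C\sum_{\theta''\in K,\ \theta''<\theta}Z_t(\theta'').$$
Lemma 8 gives $Z_t(0)\le C$. Induction on $j(\theta)$, using (10), now gives
$$Y_t(\theta)\le Cm_t(\theta)\le Ct^{j(\theta)-1}. \tag{13}$$

Take a longest chain $\theta^1<\dots<\theta^\kappa$ in $K^*$, so that $j(\theta^j)=j$. We show by induction that $m_t(\theta^j)\ge ct^{j-1}$ for large $t$.

The case $j=1$ is Step 2. If the bound holds for $j$, then (12) gives $Z_t(\theta^j)\ge ct^j$ for large $t$. By (11) and (13),
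$$ct^j\le Cm_t(\theta^{j+1})+C\sqrt{t^j\,m_t(\theta^{j+1})}.$$
This forces $m_t(\theta^{j+1})\ge c't^j$, which completes the induction.

**Step 4: overflow.** Take $t=\lfloor n/(2d)\rfloor$. Level $n$ cannot be reached within $t$ steps, so $t\wedge\tau_0=t\wedge\tau$. By (9), $F_{\theta^\kappa}(X_{k\wedge\tau})$ is a bounded submartingale. Therefore
$$m_t(\theta^\kappa)\le\mathbb E_xF_{\theta^\kappa}(X_\tau)\le Ce^{\gamma n}h(x)+C_0.$$
Since $C_0\le m_t(\theta^\kappa)/2$, we conclude that
$$h(x)\ge cn^{\kappa-1}e^{-\gamma n}\qquad(L\le|q|<L+d). \tag{14}$$
From $x^0$, the chain reaches such a state before emptying with probability $p_L>0$. Together with (8), this proves $p_n\asymp n^{\kappa-1}e^{-\gamma n}$.

**Step 5: the stationary tail.** By Lemma 8, the set $\{q=0\}$ is reached almost surely from every state. By Kac's formula, $\mathbb E_\pi[\Delta;|Q_0|\ge n]$ is the integral over $\{q=0\}$, with respect to $\pi$, of the expected time spent in $\{|q|\ge n\}$ during one excursion.

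For the upper bound, (8) shows that an excursion reaches level $n$ with probability at most $Cn^{\kappa-1}e^{-\gamma n}$. After that, Lemma 8 bounds its expected number of steps in $\{|q|\ge n\}$ by $Ce^{-\zeta n}e^{\zeta(n+d)}$, which is a constant. Each step has bounded mean duration by (A1).

For the lower bound, we first show that $\pi(|q|\ge L)>0$. Otherwise every $DF_{\theta,\varepsilon}$ has mean zero under $\pi$. For $\theta'\in K^*$, (9) then gives $\pi(\partial\theta')=0$. But then (3), applied to the $\eta$ of Step 1 with $\theta=0$, gives a strictly negative mean. This is a contradiction.

So excursions reach level $L$ with positive probability. By (14), they reach level $n+d$ with probability at least $cn^{\kappa-1}e^{-\gamma n}$. Falling from there to below $n$ takes at least $d+1$ departures, and hence the completion of a service that has not yet begun. The expected time this takes is bounded below by a positive constant. ∎

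## 7. Proof of Theorem 2

Write the mixture of Proposition 9 as $\Psi=\sum_mb_mF_m$. Start at $x^0$ with weight $\Lambda=1$. While $0<|q|<n$, repeat the following.

1. With probability $c_*/n$, stop and return $0$.
2. Otherwise choose $m$ with probability $b_m(q)F_m(x)/\Psi(x)$, and make the tilted step of Lemma 6 for $F_m$.
3. Multiply $\Lambda$ by $\Psi(x)/\bigl((1-c_*/n)\widehat\Psi\bigr)$.

Return $\Lambda$ on overflow, and return $0$ if the network empties.

The expected number of iterations is at most $n/c_*$, and each costs $O(1)$.

By Lemma 6, the mixed step has the positive density $\widehat\Psi/\Psi(x)$ with respect to the true step. So a completed path has density $1/\Lambda$ with respect to the true law. Hence $\mathbb E\hat p=p_n$ and
$$\mathbb E\hat p^2=\mathbb E_{x^0}[\Lambda;\,|Q_\tau|\ge n],$$
where the right side is computed under the true law.

Put $\Pi_k=\prod_{j<k}\dfrac{1+\chi(X_j)}{1-c_*/n}$. By Proposition 9(b) and then 9(a), on overflow
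$$\Lambda\le\frac{\Psi(x^0)}{\Psi(X_\tau)}\,\Pi_\tau\le Ce^{-2\gamma n}\,\Psi(x^0)\,\Psi^+(X_\tau)\,\Pi_\tau .$$
By Proposition 9(c), $\Psi^+(X_{k\wedge\tau})\Pi_{k\wedge\tau}$ is a nonnegative supermartingale. Therefore
$$\mathbb E\hat p^2\le Ce^{-2\gamma n}\Psi(x^0)^2\le Cn^{2\kappa-2}e^{-2\gamma n}\le Cp_n^2,$$
where the last inequality is Theorem 1. ∎

## 8. Proof of Theorem 3

**(a)** Process the particles generation by generation. Along a path, the mean offspring numbers telescope to $W(Q_k)/W(q^0)$. So the expected number of moves is
$$GW(x^0)/W(q^0)\le Cn,$$
by Proposition 9 and the bound $W(q^0)\ge n^{\kappa-1}$. In particular, the scheme stops almost surely.

Let $M_k$ be the sum of weight times $h$ over all particles after $k$ generations, including those that have stopped. This is a martingale with $M_0=p_n$ and limit $\hat p$.

Each particle has a bounded number of children. By (8) and Theorem 1, each child contributes at most $CW(q^0)e^{-\gamma n}\le Cp_n$ to the martingale. Different particles evolve conditionally independently, so
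$$\operatorname{Var}M_k\le Cp_n^2\,\mathbb E[\text{number of moves}]\le Cnp_n^2.$$
Convergence in $L^2$ gives unbiasedness and the variance bound. For fixed $n$ the weights are bounded, so the same argument with $1$ in place of $h$ shows that the expected final total weight is $1$.

**(b)** Put $\sigma(x)^2=\operatorname{Var}_xh(X_1)$. We first show that
$$G\sigma(x^0)\ge cnp_n. \tag{15}$$

For $k<\tau$, let
$$\xi_k=\log\Psi^+(X_{k+1})-(\mathcal P\log\Psi^+)(X_k).$$
These variables are conditionally centred, and $|\xi_k|\le C$ by Proposition 9(a). By Jensen's inequality and Proposition 9(c), $\mathcal P\log\Psi^+\le\log\Psi^+$. So on overflow,
$$\sum_{k<\tau}\xi_k\ge\log\frac{\Psi^+(X_\tau)}{\Psi^+(x^0)}\ge\gamma n-C\log n\ge\frac{\gamma n}2 .$$
By the Markov property and Cauchy–Schwarz,
$$\frac{\gamma n}2\,p_n\le\mathbb E_{x^0}\Bigl[1_{\{|Q_\tau|\ge n\}}\sum_{k<\tau}\xi_k\Bigr]=\mathbb E_{x^0}\sum_{k<\tau}\xi_k\,h(X_{k+1})\le C\,G\sigma(x^0).$$
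This proves (15).

Now take any splitting scheme whose output has finite variance. Let $\nu_t$ be its weighted empirical measure after $t$ operations. The total weight $\nu_t(1)$ is a nonnegative martingale whose limit has mean $1$, so it is uniformly integrable. The same then holds for $\nu_t(f)$ for every bounded $f$.

For each move, write $w$ and $x$ for the weight and the starting state of the moved particle. The process
$$\nu_t(G\sigma)+\sum_{\text{moves up to }t}w\,\sigma(x)$$
is a martingale. For fixed $n$, the function $G\sigma$ is bounded by Lemma 8, and it vanishes at stopped particles. Letting $t\to\infty$ gives
$$\mathbb E\sum_{\text{moves}}w\,\sigma(x)=G\sigma(x^0).$$

Similarly, $\nu_t(h)$ is a uniformly integrable martingale with limit $\hat p$. A move contributes conditional variance $w^2\sigma(x)^2$ to it, so
$$\operatorname{Var}\hat p\ge\mathbb E\sum_{\text{moves}}w^2\sigma(x)^2.$$
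By Cauchy–Schwarz and (15),
$$\operatorname{Var}(\hat p)\cdot\mathbb E[\text{number of moves}]\ge\bigl(G\sigma(x^0)\bigr)^2\ge cn^2p_n^2.\qquad∎$$

## 9. Proof of Proposition 4

We reduce from the independent set problem. Take a graph with $m$ vertices and an integer $k$ with $2\le k\le m$. A gamma clock with shape $s$ and mean $1/\lambda$ has $\psi(y)=s\lambda(e^{y/s}-1)$. Build the following network, with all services exponential.

- For each edge there is a dispatcher with gamma arrivals of shape $2$ and arrival rate $m^2$. It routes with equal probabilities to the two endpoints.
- One further dispatcher has gamma arrivals of shape $1/2$ and arrival rate $m^2/1152$. It routes uniformly to all vertices.
- Each vertex $v$ is a station from which customers leave. Its rate is given by $\frac{48}{49}\mu_v=8m^2\deg v+\frac m{24}+k-\frac12$.

Let $t=\log49$, and let $B$ be a set of vertex stations. An edge with $0$, $1$ or $2$ endpoints in $B$ contributes $0$, $8m^2$ or $12m^2$ to $H_B(t)$. The further dispatcher contributes $m|B|/24+|B|^2$. Each $v\in B$ contributes $-\frac{48}{49}\mu_v$. Hence
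$$H_B(t)=|B|\bigl(|B|-k+\tfrac12\bigr)-4m^2\cdot\#\{\text{edges inside }B\}.$$
This is positive exactly when $B$ is independent and $|B|\ge k$.

Now let $B$ contain a dispatcher $i$. If $r_i^B=1$, removing $i$ does not change $\theta^B$. Otherwise $1-r_i^B\ge1/m$. Taking the dispatchers' service rates to be a large enough polynomial in $m$ makes $H_B(t)<0$ for every such $B$.

Every singleton has $H_B(t)<0$. By convexity it has $H_B'(0)<0$, so the network is stable. Finally, $\gamma<t$ exactly when $H_B(t)>0$ for some $B$, that is, exactly when the graph has an independent set of size $k$. ∎
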